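\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\si}{si}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\GF}{GF}
\DeclareMathOperator{\AG}{AG}
\newcommand{\elem}{\varepsilon}
\newcommand{\con}{/}

\begin{document}
\sloppy

\title[Affine Geometries in Dense Matroids]{A Short Proof of the Density Hales-Jewett Theorem for Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of a theorem of Geelen and Nelson: in a base-$q$ exponentially dense minor-closed class, each matroid with at least $\alpha q^{r}$ points and large enough rank $r$ contains a large affine geometry over $\GF(q)$ as a restriction. The proof reduces the theorem to its $\GF(q)$-representable case, due to Furstenberg and Katznelson, using only counting and the Veblen-Young Theorem.
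\end{abstract}

\maketitle

\section{Introduction}

A theorem of Furstenberg and Katznelson \cite{fk} says that a dense subset of a high-dimensional vector space over $\GF(q)$ contains a large affine subspace. Choosing one vector for each point of a projective geometry puts it in this form:

\begin{theorem}\label{fk}
For each prime power $q$, integer $n \ge 1$ and real $\alpha > 0$, there is a positive integer $f_{\ref{fk}}(n,q,\alpha)$ such that, for all $k \ge f_{\ref{fk}}(n,q,\alpha)$, every restriction of $\PG(k-1,q)$ with at least $\alpha q^k$ elements has an $\AG(n,q)$-restriction.
\end{theorem}

Geelen and Nelson \cite[Theorem 1.4]{gn} showed that representability can be replaced by a condition on growth rate. A minor-closed class is \emph{base-$q$ exponentially dense} if it includes the $\GF(q)$-representable matroids and, for some constant $c$, its simple rank-$r$ members have at most $cq^r$ elements for all $r$. The matroids with no $U_{2,q+2}$-minor are an example. We give a new proof of their theorem:

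\begin{theorem}\label{main}
Fix a base-$q$ exponentially dense minor-closed class $\cM$, an integer $n \ge 1$ and a real $\alpha > 0$. For all sufficiently large $r$, every simple rank-$r$ matroid in $\cM$ with at least $\alpha q^r$ elements has an $\AG(n,q)$-restriction.
\end{theorem}

The proof in \cite{gn}, which is the only earlier one we know, works with projective geometry minors. It passes to a weakly round restriction, finds such a minor by a theorem of Geelen and Kabell \cite{gk}, contracts a `stack' of non-representable matroids into the span of that minor, and then applies an estimate for the size of a projection of a projective geometry. Three of these steps rest on lemmas from \cite{gn2} and \cite{nelson}.

We need none of this machinery, because the only obstruction that we consider is a line with more than $q+1$ points. By induction on $c$, few such lines pass through any point of a counterexample. It follows that contracting one of them multiplies the density by at least $\frac43 - o(1)$. In a counterexample of almost maximum density, the flats of bounded rank therefore have no $U_{2,q+2}$-minor. By averaging, one of these flats has almost as many points as a projective geometry. This forces it to be $\GF(q)$-representable, and Theorem~\ref{fk} applies.

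Several ingredients have earlier sources. From \cite{gn} we keep the averaging over flats and the argument that lifts an affine geometry through a contraction (Lemma~\ref{lift}). Counting along the lines through a point goes back to Kung \cite{kung}, and passing to the long lines through a point is a device used in \cite{gk}. Lemma~\ref{rep} is a weak form of a theorem of Bonin \cite{bonin}. We prove all that we need of these; the only results assumed in the proof of Theorem~\ref{main} are Theorem~\ref{fk} and the Veblen-Young Theorem.

\section{Preliminaries}

Our terminology is that of Oxley \cite{oxley}. The number of elements of $M$ is $|M|$, and the number of points is $\elem(M)$. Throughout, $q$ is a fixed prime power, and $[k] = \frac{q^k-1}{q-1}$.

The \emph{density} of $M$ is $d(M) = \elem(M)q^{-r(M)}$. For $c > 0$, we say that $M$ is \emph{$c$-bounded} if every minor of $M$ has density at most $c$. In that case each rank-$k$ flat of $M$ has at most $cq^k$ points.

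The first lemma is the count behind Kung's bound \cite{kung}.

\begin{lemma}\label{kung}
If $M$ is simple with no $U_{2,q+2}$-minor, and $F \subseteq F'$ are flats of $M$, then $|F' - F| \le [r_M(F')] - [r_M(F)]$.
\end{lemma}
\begin{proof}
By summing along a chain of flats, it suffices to show that $|F'-F| \le q^k$ when $F$ and $F'$ have ranks $k$ and $k+1$. This is clear for $k = 0$. Otherwise let $e \in F$. By induction applied to $\si(M \con e)$, at most $q^{k-1}$ lines through $e$ meet $F' - F$, and each has at most $q$ elements besides $e$.
\end{proof}

We also need the finite case of the Veblen-Young Theorem; see \cite[Chapters 1--3]{br}. Its third condition excludes projective planes.

\begin{theorem}\label{vy}
Let $\cL$ be a collection of $(q+1)$-element subsets of a finite set $P$ such that
\begin{enumerate}[(a)]
\item any two distinct $x,y \in P$ lie in a unique member $xy$ of $\cL$,
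\item if $w,x,y,z \in P$ are distinct and $wx$ meets $yz$, then $wy$ meets $xz$, and
\item some two members of $\cL$ are disjoint.
\end{enumerate}
Then $P$ and $\cL$ are the points and lines of a projective geometry over $\GF(q)$.
\end{theorem}

\section{Long Lines}

A line is \emph{long} if it has at least $q+2$ points. For a matroid $M$ of positive rank, let $\Delta(M)$ be the largest number of long lines through a point of $M$. We first show that the long lines through a point form a matroid with a better bound than $M$; this drives the induction.

\begin{lemma}\label{cone}
If $M$ is $c$-bounded and has positive rank, then there is a nonloop $e$ of $M$ and a $\frac{qc}{q+1}$-bounded restriction $N$ of $M \con e$ with $\elem(N) = \Delta(M)$.
\end{lemma}
\begin{proof}
We may assume that $M$ is simple. Let $e$ lie on $\Delta(M)$ long lines, let $X$ consist of one element other than $e$ from each of them, and let $N = (M \con e)|X$. Then $\elem(N) = \Delta(M)$.

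Consider a simple minor $N' = (N \con C)|Y$, where $C$ is independent in $N$. For each $y \in Y$, the set $C \cup \{e,y\}$ is independent in $M$. Hence the long line of $M$ through $e$ and $y$ is skew to $C$, and $\{e,y\}$ spans a long line of $M \con C$. These $|Y|$ lines through $e$ are distinct, as $N'$ is simple, and they lie in the flat $\cl_{M \con C}(Y \cup \{e\})$ of rank $r(N')+1$. Thus $(q+1)|Y| \le cq^{r(N')+1}$, so $d(N') \le \frac{qc}{q+1}$.
\end{proof}

Next we show that, up to errors controlled by $\Delta$, contracting a point does not lower the density, while contracting a long line raises it.

\begin{lemma}\label{increment}
Let $M$ be a $c$-bounded matroid.
\begin{enumerate}[(i)]
\item Every nonloop $e$ of $M$ satisfies
\[\elem(M) \le q\,\elem(M \con e) + cq^2\Delta(M) + 1.\]
\item Every long line $L$ of $M$ contains a nonloop $e$ such that
\[\elem(M) \le \tfrac34 q^2\elem(M \con L) + c q^3(q+2)\Delta(M \con e) + cq^2.\]
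\end{enumerate}
\end{lemma}
\begin{proof}
We may assume that $M$ is simple. Of the $\elem(M \con e)$ lines through an element $e$, the long ones have at most $cq^2$ elements each, and the others have at most $q$ elements besides $e$. This gives (i).

For (ii), choose a set $X$ of $q+2$ elements of $L$, and let $e \in X$ maximise $\Delta(M \con e)$. There are $\elem(M \con L)$ planes containing $L$, and they cover $E(M) - L$. Call such a plane $P$ \emph{exceptional} if $P - \{x\}$ is a long line of $M \con x$ for some $x \in X$. There are at most $(q+2)\Delta(M \con e)$ exceptional planes, each with at most $cq^3$ elements, and $|L| \le cq^2$. So it suffices to show that $s = |P - L|$ is at most $\frac34 q^2$ when $P$ is not exceptional.

For each $x \in X$, the lines through $x$ partition $P-L$ into at most $q$ parts. By convexity, at least $s^2/q - s$ ordered pairs of distinct elements of $P - L$ are collinear with $x$. No such pair is collinear with two elements of $X$, so
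\[(q+2)\left(\frac{s^2}{q} - s\right) \le s^2 - s.\]
This gives $s \le \frac12 q(q+1) \le \frac34 q^2$.
\end{proof}

\section{Representability}

Bonin \cite{bonin} proved that a simple matroid of rank $r \ge 4$ with no $U_{2,q+2}$-minor is $\GF(q)$-representable once it has $q^{r-1}$ elements. We can afford a stronger assumption on the size, which allows a short proof by the familiar method of coordinatising the hyperplanes.

\begin{lemma}\label{rep}
If $M$ is a simple matroid of rank $r \ge 4$ with no $U_{2,q+2}$-minor, and $|M| \ge (1-q^{-5})[r]$, then $M$ is $\GF(q)$-representable.
\end{lemma}
\begin{proof}
Let $D = [r] - |M|$, so $D < q^{r-5}$. By Lemma~\ref{kung}, every rank-$s$ flat $F$ satisfies $[s] - D \le |F| \le [s]$. We claim that, if $s \ge r-2$, then
\begin{equation}\label{meet}
r_M(F \cap H) \ge s-1 \quad \text{for every hyperplane $H$.}
\end{equation}
Suppose not, and let $e \in F - H$. There are $\elem(M \con e) \le [r-1]$ lines through $e$, and exactly $|H|$ of them meet $H$, so at most $D$ miss $H$. Since $F$ is a union of lines through $e$,
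\[[s] - D \le |F| \le 1 + q(|F \cap H| + D) \le [s-1] + qD.\]
Hence $(q+1)D \ge q^{s-1} \ge q^{r-3}$, a contradiction. This proves \eqref{meet}.

A \emph{coline} is a flat of rank $r-2$, and its \emph{pencil} is the set of hyperplanes containing it. Each pencil has at most $q+1$ members. If one had fewer, Lemma~\ref{kung} would give $|M| \le [r-2] + q \cdot q^{r-2}$, and so $D \ge q^{r-2}$. Thus each has exactly $q+1$. We check that the pencils satisfy Theorem~\ref{vy}.

By \eqref{meet}, two distinct hyperplanes intersect in a coline, which gives (a). Next, the pencils of colines $K$ and $K'$ meet if and only if $r_M(K \cap K') \ge r-3$. Indeed, this inequality implies $r_M(K \cup K') \le r-1$ by submodularity. Conversely, if a hyperplane $H$ contains $K \cup K'$, write $K' = H \cap H'$ for a hyperplane $H'$, and apply \eqref{meet} to $K \cap H' = K \cap K'$. So, for distinct hyperplanes $H_1, \dotsc, H_4$, the pencils $H_1H_2$ and $H_3H_4$ meet exactly when $r_M(H_1 \cap \dotsb \cap H_4) \ge r-3$. This condition is symmetric in the $H_i$, which gives (b). Finally, removing two disjoint pairs, one at a time, from a fixed basis gives bases of two colines whose intersection has rank $r-4$. This gives (c).

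We can therefore identify the hyperplanes of $M$ with the one-dimensional subspaces of some $\GF(q)^m$, so that the pencils are the projective lines. Let $H_x$ be the hyperplane given by a nonzero vector $x$. An element $e$ of $M$ lies in one or in all of the members of each pencil, and does not lie in every hyperplane. The hyperplanes containing $e$ thus form a proper projective subspace that meets every line, and so has codimension one. Hence there is a vector $v_e$ such that $e \in H_x$ if and only if $x \cdot v_e = 0$. The flats of the matroid represented by $(v_e : e \in E(M))$ are the intersections of sets of the form $\{e : x \cdot v_e = 0\} = H_x$. These are the flats of $M$, so the two matroids are equal.
\end{proof}

\section{Lifting}

The next lemma lets us contract an element of a counterexample. It is the single-element case of \cite[Lemma 5.2]{gn}, and we use the same argument.

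\begin{lemma}\label{lift}
Let $n \ge 1$ and $c > 0$, and let $m = f_{\ref{fk}}(n,q,c^{-1}q^{-4})$. If $e$ is a nonloop of a $c$-bounded matroid $M$, and $M \con e$ has an $\AG(m,q)$-restriction $R$, then $M$ has an $\AG(n,q)$-restriction.
\end{lemma}
\begin{proof}
We may assume that $E(M) = E(R) \cup \{e\}$. Let $B$ be a basis of a hyperplane of $R$. Then $r(M \con B) = 2$, so at most $cq^2$ hyperplanes of $M$ contain $B$, and they cover $E(M)$. The one containing $e$ includes just $q^{m-1}$ of the $q^m$ elements of $R$. So another one, $H$, has at least $q^{m-1}/(cq^2) = c^{-1}q^{-4}q^{m+1}$ elements. As $H$ does not span $e$, we have $M|H = R|H$. This is a restriction of $\PG(m,q)$, and Theorem~\ref{fk} applies.
\end{proof}

\section{The Main Result}

All members of the class $\cM$ in Theorem~\ref{main} are $c$-bounded for a single $c$, so that theorem is a consequence of the following.

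\begin{theorem}\label{bounded}
For each integer $n \ge 1$ and all reals $c,\alpha > 0$, every $c$-bounded matroid of density at least $\alpha$ and sufficiently large rank has an $\AG(n,q)$-restriction.
\end{theorem}
\begin{proof}
A \emph{$c$-sequence} is a sequence $(M_i)$ of $c$-bounded matroids such that $r(M_i) \to \infty$ and, for some $n \ge 1$, no $M_i$ has an $\AG(n,q)$-restriction. Here $n$ may depend on the sequence. We must show that $d(M_i) \to 0$ for every $c$-sequence. We discard finitely many terms whenever convenient. By repeated use of Lemma~\ref{lift}, contracting sets of bounded rank from the terms of a $c$-sequence gives another $c$-sequence.

There are no $c$-sequences when $c < 1/q$, since $d(U_{1,1}) = 1/q$. By induction on the least integer $j \ge 0$ with $(\frac{q}{q+1})^j c < 1/q$, we may assume the result for $c' = \frac{qc}{q+1}$. We first deduce that
\begin{equation}\label{few}
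\Delta(M_i) = o(q^{r(M_i)}) \quad \text{for every $c$-sequence $(M_i)$.}
\end{equation}
If not, pass to a subsequence with $\Delta(M_i) \ge \delta q^{r(M_i)}$ for some $\delta > 0$. Lemma~\ref{cone} gives nonloops $e_i$ and $c'$-bounded restrictions $N_i$ of $M_i \con e_i$ with
\[c'q^{r(N_i)} \ge \elem(N_i) \ge \delta q^{r(M_i)}.\]
Thus $r(N_i) \to \infty$, and $(N_i)$ is a $c'$-sequence with $d(N_i) \ge \delta$. This contradiction proves \eqref{few}.

Now apply \eqref{few} to the error terms in Lemma~\ref{increment}, noting that it holds for single-element contractions of a $c$-sequence as well. For every $c$-sequence $(M_i)$, and any nonloops $e_i$ or long lines $L_i$ of $M_i$, we get
\begin{align}
d(M_i) &\le d(M_i \con e_i) + o(1), \label{point}\\
d(M_i) &\le \tfrac34\, d(M_i \con L_i) + o(1). \label{line}
\end{align}

Let $\sigma \le c$ be the supremum of $\limsup d(M_i)$ over all $c$-sequences, and suppose for a contradiction that $\sigma > 0$. Let $\theta = 1 - q^{-5} > \frac34$. Fix a $c$-sequence $(M_i)$ of simple matroids with $d(M_i) \to \beta > \theta\sigma$, and fix $n$ so that no $M_i$ has an $\AG(n,q)$-restriction.

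We claim that, for each $k \ge 0$ and all large $i$, the matroid $M_i$ has a rank-$k$ flat $F_i$ with $|F_i| \ge \theta[k]$. This is trivial for $k = 0$; suppose that it holds for $k$. Since $(M_i \con F_i)$ is a $c$-sequence, at most $(\sigma + o(1))q^{r(M_i)-k}$ flats of rank $k+1$ contain $F_i$. They cover $E(M_i) - F_i$, which has $(\beta + o(1))q^{r(M_i)}$ elements because $|F_i| \le cq^k$. As $\beta/\sigma > \theta$, for large $i$ one of these flats has at least $\theta q^k$ elements outside $F_i$, and so at least $\theta[k+1]$ in all. The claim follows by induction.

Take such flats $F_i$ for $k = \max(4,f_{\ref{fk}}(n,q,\theta/q))$. Since $|F_i| \ge \theta q^{k-1}$, Theorem~\ref{fk} shows that $M_i|F_i$ is not $\GF(q)$-representable. By Lemma~\ref{rep} it has a $U_{2,q+2}$-minor. So there is an independent set $C_i \subseteq F_i$ such that $M_i \con C_i$ has a long line $L_i$. As $|C_i| \le k$, we may pass to a subsequence on which $|C_i|$ is constant. Contracting the elements of $C_i$ one at a time using \eqref{point}, and then contracting $L_i$ using \eqref{line}, we obtain
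\[d(M_i) \le d(M_i \con C_i) + o(1) \le \tfrac34\, d(M_i \con C_i \con L_i) + o(1) \le \tfrac34\sigma + o(1).\]
This contradicts $\beta > \theta\sigma$.
\end{proof}

Geelen and Nelson also state their result in terms of excluded minors \cite[Theorem 6.1]{gn}. To recover that form we use the theorem of Geelen and Kabell, solely to translate the hypothesis.

\begin{corollary}
Let $\ell,n \ge 2$ be integers and let $\alpha > 0$. Every matroid with no $U_{2,\ell+2}$-minor, density at least $\alpha$ and sufficiently large rank has an $\AG(n-1,q)$-restriction or a $\PG(n-1,q')$-minor for some prime power $q' > q$.
\end{corollary}
\begin{proof}
By \cite{gk}, there is a constant $c = c(n,q,\ell)$ such that every matroid $N$ with no $U_{2,\ell+2}$-minor and with $\elem(N) \ge cq^{r(N)}$ has a $\PG(n-1,q')$-minor for some $q' > q$. A matroid with neither kind of minor is therefore $c$-bounded, and Theorem~\ref{bounded} applies.
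\end{proof}

\end{document}
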